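\documentclass{article}

\usepackage[utf8]{inputenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\diam}{\operatorname{diam}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SOL}{\operatorname{SOL}}
\newcommand{\BS}{\operatorname{BS}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\Lamp}{\mathcal{L}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\vv}{\mathfrak{v}}
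\newcommand{\aaa}{\mathfrak{a}}
\newcommand{\bb}{\mathfrak{b}}

\title{Measure couplings from sofic approximations: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Delabie, Koivisto and Tessera which turn maps between sofic approximations into measure couplings with controlled cocycles. The coupling is a limit of counting measures on pairs of vertices, and its fundamental domains are the graphs of the given map and of a coarse inverse. We also give a short proof of their application, in a stronger form: lamplighters, solvable Baumslag--Solitar groups and the lattices $\Z^2\rtimes_A\Z$ of $\SOL$ are pairwise \emph{orbit} equivalent, with strongly exponentially integrable cocycles.
\end{abstract}

\tableofcontents

\section{Introduction}

Gromov's measure equivalence \cite{Gro} does not distinguish between infinite amenable groups \cite{OW}. It becomes sensitive to geometry once the cocycles of a coupling are required to be integrable \cite{DKLMT}, and one then needs ways of building couplings with good cocycles. Delabie, Koivisto and Tessera \cite{DKT} contribute two things to this problem:
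\begin{itemize}
\item a general construction of couplings from maps between sofic approximations;
\item exponentially integrable couplings between lamplighters, solvable Baumslag--Solitar groups and lattices in $\SOL$.
\end{itemize}
This note gives short proofs of both. The only outside results used in the proofs are Loeb's measure, Hall's marriage theorem, the \v Svarc--Milnor lemma and the expansion of integers in a negative base.

\subsection{Quantitative measure equivalence}

Throughout, $G$ and $H$ are groups with finite symmetric generating sets $S_G$ and $S_H$, word lengths $|\cdot|$, and left-invariant word metrics $d_G$ and $d_H$.

A {\bf measure subgroup} coupling from $G$ to $H$ is a standard $\sigma$-finite measure space $(\Omega,\mu)$ on which the two groups act freely, commute and preserve $\mu$, together with Borel fundamental domains $X_G$ and $X_H$ such that $\mu(X_H)=1$. It is a {\bf measure equivalence} (ME) coupling if $\mu(X_G)<\infty$, and an {\bf orbit equivalence} (OE) coupling if $X_G=X_H$. It is {\bf cobounded} from $G$ to $H$ if $X_G\subset F*X_H$ for a finite $F\subset H$, and \emph{mutually cobounded} if the same holds with the groups exchanged. These relations between sets are understood up to null sets.

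The cocycles $\alpha\colon G\times X_H\to H$ and $\beta\colon H\times X_G\to G$ are defined by
\[
(g,\alpha(g,\omega))*\omega\in X_H,\qquad (\beta(h,\omega),h)*\omega\in X_G .
\]
The coupling is \emph{injective} if $\alpha(\cdot,\omega)$ is injective for a.e.\ $\omega\in X_H$.

\begin{definition}
Let $\varphi\colon\R^+\to\R^+$ be non-decreasing. The cocycle $\alpha$ is \emph{$\varphi$-integrable} if, for some $\delta>0$, we have $\int_{X_H}\varphi(\delta|\alpha(s,\omega)|)\,d\mu<\infty$ for all $s\in S_G$. It is $L^\infty$ if each $|\alpha(s,\cdot)|$ is essentially bounded. It is \emph{$\exp^\diamond$-integrable} if to each $\varepsilon>0$ correspond $\delta,C>0$ with
\[
\int_{X_H}e^{\delta|\alpha(g,\omega)|}\,d\mu\le Ce^{\varepsilon|g|}\qquad(g\in G).
\]
\end{definition}
We call a coupling $\varphi$-integrable if $\alpha$ is, and $(\varphi,\psi)$-integrable if moreover $\beta$ is $\psi$-integrable. The same convention applies to $L^\infty$ and $\exp^\diamond$.

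\subsection{Sofic approximations}

Let $(\cG_n)$ be finite directed graphs of uniformly bounded degree, with edges labelled by $S_G$. Distances in a graph take values in $\N\cup\{\infty\}$, and $\PP_E$ denotes the uniform probability on a finite set $E$. Let $\cG_n^{(r)}$ consist of the vertices whose $r$-ball is isomorphic, as a rooted labelled graph, to $B_G(e,r)$. The sequence is a \emph{sofic approximation} of $G$ if $\PP_{\cG_n}(\cG_n^{(r)})\to1$ for every $r$. For $x\in\cG_n^{(|g|)}$, the vertex corresponding to $g$ is written $xg$. Functions involving $xg$ are set to $0$ on the vanishing proportion of vertices where it is undefined.

Das \cite{Das} showed that uniform quasi-isometries between finite quotients give $L^\infty$ ME couplings, and Alekseev and Finn-Sell \cite{AF} extended this to sofic approximations. In \cite{DKT} the maps need only behave well at most vertices. To express this, fix a non-principal ultrafilter $\U$ on $\N$.

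\begin{definition}\label{def:tight}
Functions $\xi_n\colon E_n\to\N\cup\{\infty\}$ on finite sets form a \emph{tight} sequence if $\lim_{C\to\infty}\lim_\U\PP_{E_n}(\xi_n\ge C)=0$. The sequence is \emph{$\varphi$-summable} if it is tight and, for some $\delta>0$,
\begin{equation}\label{eq:series}
\sum_{r=0}^\infty\varphi(\delta r)\lim_\U\PP_{E_n}(\xi_n=r)<\infty .
\end{equation}
\end{definition}

\begin{definition}
Let $(\cG_n)$ and $(\cH_n)$ be sofic approximations of $G$ and $H$. Maps $\uu_n\colon\cG_n\to\cH_n$ are \emph{$\U$-statistically}
\begin{itemize}
\item \emph{Lipschitz} if $x\mapsto\diam\uu_n(B(x,r))$ is tight for every $r$;
\item \emph{expansive} if $x\mapsto\diam\uu_n^{-1}(B(\uu_n(x),r))$ is tight for every $r$;
\item \emph{coarsely surjective} if $y\mapsto d(y,\uu_n(\cG_n))$ is tight on $\cH_n$;
\item \emph{a coarse equivalence} if all three conditions hold.
\end{itemize}
The first condition also makes sense for maps $\uu_n\colon\cG_n\to H$.
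\end{definition}

\subsection{Main results}

The next four statements are \cite[Theorems 1.6--1.9]{DKT}. The first two are qualitative.

\begin{theorem}\label{thm:sub}
Injective, $\U$-statistically Lipschitz maps $\uu_n\colon\cG_n\to H$ give rise to an injective measure subgroup coupling from $G$ to $H$.
\end{theorem}

\begin{theorem}\label{thm:ME}
If $\uu_n\colon\cG_n\to\cH_n$ is $\U$-statistically a coarse equivalence, then there is an ME coupling from $G$ to $H$. This coupling is
\begin{itemize}
\item cobounded from $G$ to $H$ if the images of the $\uu_n$ are $C$-dense for a fixed $C$;
\item cobounded from $H$ to $G$ if their fibres have diameter at most a fixed $C$;
\item an OE coupling if the $\uu_n$ are bijections.
\end{itemize}
\end{theorem}

In the quantitative versions, $\varphi,\psi\colon\R^+\to\R^+$ are non-decreasing.

\begin{theorem}\label{thm:qsub}
Let $\uu_n\colon\cG_n\to H$ be injective. If $x\mapsto d(\uu_n(x),\uu_n(xs))$ is $\varphi$-summable for each $s\in S_G$, then there is an injective $\varphi$-integrable measure subgroup coupling from $G$ to $H$.
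\end{theorem}

\begin{theorem}\label{thm:qME}
Suppose that $\uu_n\colon\cG_n\to\cH_n$ and $C\geq0$ satisfy the following.
\begin{enumerate}
\item The images of the $\uu_n$ are $C$-dense and their fibres have diameter at most $C$.
\item For each $s\in S_G$, the sequence $x\mapsto d(\uu_n(x),\uu_n(xs))$ is $\varphi$-summable.
\item For each $h\in B_H(e,2C+1)$, the sequence $\zeta_{h,n}$ is $\psi$-summable, where
\[
\zeta_{h,n}(y)=\diam\big(\uu_n^{-1}(y)\cup\uu_n^{-1}(yh)\big)
\]
for $y\in\uu_n(\cG_n)$, and $\zeta_{h,n}=0$ on the rest of $\cH_n$.
\end{enumerate}
Then there is a mutually cobounded $(\varphi,\psi)$-integrable ME coupling from $G$ to $H$. It is an OE coupling if the $\uu_n$ are bijections.
\end{theorem}

\begin{remark}
The quantitative statements in \cite{DKT} display only the series \eqref{eq:series}. Their proof in \cite[\S7]{DKT} treats the numbers $\lim_\U\PP_{E_n}(\xi_n=r)$ as a probability distribution on $\N$, which is exactly tightness. We have made this hypothesis explicit because the statements are false without it; see Remark~\ref{rem:tight}.
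\end{remark}

Here is the idea of the proof. Choose a coarse inverse $\vv_n$ of $\uu_n$, and let $G$ and $H$ move the two coordinates of a pair $(x,y)\in\cG_n\times\cH_n$. In the limit, the graph of $\uu_n$ is a fundamental domain for $H$ and the graph of $\vv_n$ is one for $G$. Their measures and their cocycles can be read off directly. The construction of \cite{DKT} uses $\uu_n$ alone, and therefore has to label the fibres to make the action of $G$ free, develop almost cocycles, and build a fundamental domain for $G$ by induction before estimating its measure. None of these steps is needed here.

We keep from \cite{DKT} the use of a Loeb measure and its push-forward to a space of maps. Couplings made of maps go back to Gromov \cite{Gro} and Shalom \cite{Sha}. Our construction is a form of the classical passage from a stable orbit equivalence to a coupling \cite{Fur}. For uniform coarse equivalences, related points of view appear in the bispace of \cite{AF} and in a remark on ultraproducts in the introduction of \cite{CGS}.

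\subsection{An application}

Let $\mathcal M$ consist of the following groups:
\begin{itemize}
\item $\Lamp_k=(\Z/k\Z)\wr\Z$ and $\BS(1,k)=\Z[1/k]\rtimes\Z$, for $k\ge2$;
\item $\SOL_A=\Z^2\rtimes_A\Z$, for $A\in\GL_2(\Z)$ with a real eigenvalue $\lambda>1$.
\end{itemize}
They fall into infinitely many quasi-isometry classes \cite{FM,EFW}. Nevertheless, by \cite[Theorem 1.11]{DKT}, any two of them admit a mutually cobounded $(\exp^\diamond,\exp^\diamond)$-integrable ME coupling. The main step there, \cite[Theorem 8.1]{DKT}, is a mutually cobounded $(L^\infty,\exp^\diamond)$ ME coupling from $\Lamp_k$ to $\SOL_A$. The following theorem strengthens both results.

\begin{theorem}\label{thm:M}
For all $G,H\in\mathcal M$ there is an $(\exp^\diamond,\exp^\diamond)$-integrable OE coupling from $G$ to $H$. If $H=\SOL_A$, it can be chosen $(L^\infty,\exp^\diamond)$-integrable.
\end{theorem}

Mapping lamp configurations to $\SOL$ by two digit expansions, and controlling the inverse through the rarity of long carries, are ideas of \cite[\S8]{DKT}. Digits and carries also underlie the coupling of $\Lamp_k$ with $\BS(1,k)$ in \cite[Theorem 8.1]{DKLMT}. We use the base $-k$, so that finite expansions index a tiling of the whole of $\SOL$. Hall's theorem then places all the groups of $\mathcal M$ on a single set, where they share a F\o lner sequence. As a result there are no explicit F\o lner sets to match, no maps to perturb and no couplings to compose.

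\subsection{Organisation}

Notation for ultralimits is set up in \S\ref{sec:prelim}, and the coupling is built in \S\ref{sec:coupling}. Theorems \ref{thm:sub}--\ref{thm:qME} are deduced in \S\ref{sec:proofs}. Theorem~\ref{thm:M} is proved in \S\ref{sec:M}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Ultralimits of counting measures}

We write $[Z_n]$ for the ultraproduct of sets $Z_n$ along $\U$. Subsets $[A_n]$ with $A_n\subset Z_n$, and maps $[f_n]$, are called \emph{internal}. On every ultraproduct we use the same normalisation:
\[
m([A_n])=\lim_\U\frac{\#A_n}{\#\cG_n}\in[0,\infty].
\]
Any countable cover of an internal set by internal sets has a finite subcover. Hence, by Carath\'eodory's theorem, $m$ extends to a measure on the $\sigma$-algebra generated by the internal sets \cite{Loeb}. The extension is given by $m(E)=\inf\sum_i m(A^i)$, the infimum being over countable covers of $E$ by internal sets $A^i$. Two facts follow from this formula.
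\begin{itemize}
\item An internal bijection between internal sets preserves $m$.
\item If $f=[f_n]$ and each $f_n$ is at most $N$-to-one, then $m(f^{-1}(E))\le N\,m(E)$ for all measurable $E$.
\end{itemize}

\subsection{Ultralimits of sofic approximations}

Put $\cX=[\cG_n]$ and $\cY=[\cH_n]$, with the distances $d(x,x')=\lim_\U d(x_n,x'_n)\in\N\cup\{\infty\}$. Then $m(\cX)=1$, and we set $\eta=m(\cY)$. Let
\[
X=\bigcap_r\,[\cG_n^{(r)}],\qquad Y=\bigcap_r\,[\cH_n^{(r)}].
\]
The set $X$ is conull in $\cX$, and $Y$ is conull in $\cY$ when $\eta<\infty$.

The formula $xg=[x_ng]$ defines a free right action of $G$ on $X$, with $d(x,xg)=|g|$. The orbit $xG$ is exactly the set of points of $\cX$ at finite distance from $x$. The same holds for $H$ and $Y$. Since $x\mapsto xg$ is injective on $\cG_n^{(2|g|)}$, and likewise for $H$, these actions preserve $m$. For the same reason, so does the action
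\[
(g,h)*(x,y)=(xg^{-1},yh^{-1})
\]
on $X\times Y\subset[\cG_n\times\cH_n]$. Note that here $m$ is not the product measure: the graph of an internal map $\cX\to\cY$ has measure $1$.

If $\xi_n$ is tight on $\cG_n$, then $\xi(x)=\lim_\U\xi_n(x_n)$ is finite a.e. If $\xi_n$ is $\varphi$-summable, then moreover $\int\varphi(\delta\xi)\,dm<\infty$ for all small $\delta$. The same applies to functions on $\cH_n$ when $\eta<\infty$. From now on $\uu=[\uu_n]$ and $\vv=[\vv_n]$.

\begin{lemma}\label{lem:null}
Suppose that $\uu_n\colon\cG_n\to\cH_n$ is $\U$-statistically coarsely surjective and that $x\mapsto\diam\uu_n^{-1}(\uu_n(x))$ is tight. Then $\eta<\infty$, and preimages of null sets under $\uu$ are null. In particular $\uu(x)\in Y$ for a.e.\ $x$.
\end{lemma}

\begin{proof}
For some $C$ and $\U$-almost all $n$, the $C$-balls centred in $\uu_n(\cG_n)$ cover at least half of $\cH_n$. These balls have bounded cardinality, so $\eta<\infty$.

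Let $A_n^N$ be the union of the fibres of $\uu_n$ with at most $N$ elements. By tightness and bounded degree, $\bigcup_N[A_n^N]$ is conull. Finally, $m([A_n^N]\cap\uu^{-1}(E))\le N\,m(E)$ for every measurable $E$.
\end{proof}

\section{Construction of a measure coupling}\label{sec:coupling}

\subsection{The coupling space}

Let $G\times H$ act on the Polish space $\Omega=H^G\times G^H$ of pairs of maps by
\[
(g,h)*(\aaa,\bb)=\big(h\,\aaa(g^{-1}\,\cdot),\ g\,\bb(h^{-1}\,\cdot)\big).
\]
The group $H$ translates $\aaa(e)$, and $G$ translates $\bb(e)$. So each group acts freely, and
\[
X_H=\{\aaa(e)=e\},\qquad X_G=\{\bb(e)=e\}
\]
are fundamental domains. At $\omega=(\aaa,\bb)$ the cocycles are $\alpha(g^{-1},\omega)=\aaa(g)^{-1}$ and $\beta(h^{-1},\omega)=\bb(h)^{-1}$.

\subsection{The measure}

\begin{proposition}\label{prop:main}
Let $\uu_n\colon\cG_n\to\cH_n$ and $\vv_n\colon\cH_n\to\cG_n$ be maps. Assume that $\eta<\infty$ and that a.e.\ $x\in X$ satisfies
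\begin{equation}\label{eq:star}
\uu(x)\in Y,\qquad \uu(xG)\subset\uu(x)H,\qquad \vv(\uu(x)H)\subset xG .
\end{equation}
Then some measure $\mu$ makes $\Omega$ an ME coupling with the following properties.
\begin{enumerate}
\item[(a)] For all $g\in G$, $h\in H$ and $r\in\N$,
\begin{align*}
\mu(\{\omega\in X_H\mid |\alpha(g^{-1},\omega)|=r\})&=m(\{x\in X\mid d(\uu(x),\uu(xg))=r\}),\\
\mu(\{\omega\in X_G\mid |\beta(h^{-1},\omega)|=r\})&\le m(\{y\in Y\mid d(\vv(y),\vv(yh))=r\}).
\end{align*}
\item[(b)] If $d(y,\uu(\vv(y)))\le C$ for all $y\in Y$, then $X_G\subset B_H(e,C)*X_H$. If $d(x,\vv(\uu(x)))\le C$ for all $x\in X$, then $X_H\subset B_G(e,C)*X_G$. In particular, we get an OE coupling when $\vv=\uu^{-1}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Consider the $G\times H$-invariant set
\[
\overline\Omega=\{(x,y)\in X\times Y\mid \uu(xG)\subset yH,\ \vv(yH)\subset xG\}.
\]
Define $\Phi\colon\overline\Omega\to\Omega$ by $\Phi(x,y)=(\aaa,\bb)$, where
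\[
\uu(xg)=y\,\aaa(g),\qquad \vv(yh)=x\,\bb(h).
\]
This map is equivariant. For fixed $g$ and $h$, each of the equations $\uu(xg)=yh$ and $\vv(yh)=xg$ defines the trace on $X\times Y$ of an internal set. Hence $\overline\Omega$ and $\Phi$ are measurable, and $\mu=\Phi_*(m|_{\overline\Omega})$ is an invariant Borel measure on $\Omega$. By definition,
\[
\Phi^{-1}(X_H)=\{(x,y)\in\overline\Omega\mid y=\uu(x)\},\qquad
\Phi^{-1}(X_G)=\{(x,y)\in\overline\Omega\mid x=\vv(y)\}.
\]
The internal injections $x\mapsto(x,\uu(x))$ and $y\mapsto(\vv(y),y)$ preserve $m$. They identify the first set with the conull subset \eqref{eq:star} of $X$, and the second with a subset of $Y$. Thus $\mu(X_H)=1$ and $\mu(X_G)\le\eta$. The measure $\mu$ is $\sigma$-finite because $\Omega=H*X_H$.

At $\Phi(x,\uu(x))$ we have $|\aaa(g)|=d(\uu(x),\uu(xg))$, and at $\Phi(\vv(y),y)$ we have $|\bb(h)|=d(\vv(y),\vv(yh))$. This proves (a). The point $\Phi(\vv(y),y)$ lies in $\aaa(e)*X_H$, and $|\aaa(e)|=d(y,\uu(\vv(y)))$. This and the symmetric observation prove (b).
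\end{proof}

\subsection{Subgroup couplings}

For maps $\uu_n\colon\cG_n\to H$, take $\cH_n=H$, so that $Y=\cY=[H]$.

\begin{proposition}\label{prop:sub}
If the maps $\uu_n\colon\cG_n\to H$ are injective and $\uu(xG)\subset\uu(x)H$ for a.e.\ $x\in X$, then there is an injective measure subgroup coupling from $G$ to $H$ satisfying the first formula of Proposition~\ref{prop:main}(a).
\end{proposition}

\begin{proof}
Repeat the construction with $\vv$ and $\bb$ deleted. The resulting invariant measure on $H^G$ satisfies $\mu(X_H)=1$ and the formula for $\alpha$. Since $\uu$ is injective and $G$ acts freely on $X$, this measure is carried by the invariant Borel set of injective maps $\aaa$. On that set $\alpha(\cdot,\aaa)$ is injective and $G$ acts freely. To get a Borel fundamental domain for $G$, enumerate $H$ and keep those $\aaa$ for which $\aaa(e)$ is the first element of $\aaa(G)$.
\end{proof}

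\section{Proofs of the general theorems}\label{sec:proofs}

We shall use the following observation, for $\vv$ as well as for $\uu$. If $d(\uu(x),\uu(xs))$ is finite a.e.\ for each $s\in S_G$, then for a.e.\ $x$ all points of $\uu(xG)$ are at finite distance from $\uu(x)$. This follows from the invariance of $m$ and the triangle inequality.

\begin{proof}[Proof of Theorems \ref{thm:sub} and \ref{thm:qsub}]
In both cases $d(\uu(x),\uu(xs))$ is finite a.e., so Proposition~\ref{prop:sub} applies. Its formula turns $\varphi$-summability into $\varphi$-integrability.
\end{proof}

In the next two proofs, $\vv_n(y)$ is any vertex $x\in\cG_n$ minimising $d(\uu_n(x),y)$.

\begin{proof}[Proof of Theorem \ref{thm:ME}]
Lemma~\ref{lem:null} applies, by expansivity with $r=0$. So for a.e.\ $x\in X$ we have $\uu(x)\in Y$, and the sets $\uu(B(x,r))$ and $\uu^{-1}(B(\uu(x),r))$ have finite diameter for every $r$. Fix such an $x$. The first family of sets gives $\uu(xG)\subset\uu(x)H$. If $y=\uu(x)h$, the choice of $\vv_n$ gives
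\[
d(\uu(\vv(y)),y)\le d(\uu(x),y)=|h| .
\]
Hence $x$ and $\vv(y)$ both belong to $\uu^{-1}(B(\uu(x),2|h|))$, and so $\vv(y)\in xG$. This proves \eqref{eq:star}, and Proposition~\ref{prop:main} provides the coupling.

If the images are $C$-dense, then $d(y,\uu(\vv(y)))\le C$ for all $y$. If the fibres have diameter at most $C$, then $d(x,\vv(\uu(x)))\le C$, because these two points lie in the same fibre. If the $\uu_n$ are bijective, then $\vv=\uu^{-1}$. The three additional claims therefore follow from Proposition~\ref{prop:main}(b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:qME}]
By the first hypothesis, Lemma~\ref{lem:null} applies, and both $\uu\circ\vv$ and $\vv\circ\uu$ move points by at most $C$. Let $\zeta_h$ be the ultralimit of $\zeta_{h,n}$. For $y\in Y$ and $h\in H$ we can write $\uu(\vv(y))=yh_1$ and $\uu(\vv(yh))=yhh_2$ with $|h_1|,|h_2|\le C$. Therefore
\begin{equation}\label{eq:max}
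d(\vv(y),\vv(yh))\le\max_{|h_1|,|h_2|\le C}\ \zeta_{h_1^{-1}hh_2}(yh_1).
\end{equation}
For $h=s\in S_H$, the third hypothesis covers each of the finitely many functions on the right. Since $m$ is $H$-invariant, $d(\vv(y),\vv(ys))$ is finite a.e., and
\[
\int_Y\psi\big(\delta\, d(\vv(y),\vv(ys))\big)\,dm<\infty
\]
for small $\delta$. The second hypothesis says the same of $\uu$ and $\varphi$.

By the opening observation, for a.e.\ $y\in Y$ all points of $\vv(yH)$ are at finite distance from $\vv(y)$. By Lemma~\ref{lem:null}, $y=\uu(x)$ lies in $Y$ and has this property for a.e.\ $x$. As $d(x,\vv(\uu(x)))\le C$, we obtain $\vv(\uu(x)H)\subset xG$. The same observation gives $\uu(xG)\subset\uu(x)H$ a.e. So \eqref{eq:star} holds, and all the conclusions follow from Proposition~\ref{prop:main}.
\end{proof}

\begin{remark}
The strong integrability statements of \cite[Remark 7.1]{DKT} follow in the same way. Indeed, Proposition~\ref{prop:main}(a) and \eqref{eq:max} hold for all $g$ and $h$, and $|h_1^{-1}hh_2|\le(2C+1)|h|$ when $h\ne e$.
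\end{remark}

\begin{remark}\label{rem:tight}
Tightness cannot be dropped from Theorems \ref{thm:qsub} and \ref{thm:qME}. Take $G=\Z^2$, $H=\Z$, and uniformly random bijections $\uu_n\colon\{1,\dots,n\}^2\to\{1,\dots,n^2\}$. The probability that $\uu_n$, or its inverse, sends two given vertices within distance $r$ of each other is $O(r^2/n^2)$. This is summable in $n$. So, almost surely, all terms of the series \eqref{eq:series} attached to non-trivial group elements vanish.

However, there is no injective coupling from $\Z^2$ to $\Z$ with $\alpha$ integrable, and in particular no such OE coupling. The cocycle identity would give $\int\sum_{|g|\le r}|\alpha(g,\omega)|\,d\mu=O(r^3)$, whereas injectivity makes the integrand at least of order $r^4$.
\end{remark}

\section{Application to the class $\mathcal M$}\label{sec:M}

The conclusions of Theorem~\ref{thm:M} do not depend on generating sets, so we may choose these freely. Fix an amenable reference group $\Gamma=\SOL_A\in\mathcal M$ and a F\o lner sequence $(E_n)$ in it. This means that, for every $r$, the proportion of $x\in E_n$ with $B_\Gamma(x,r)\subset E_n$ tends to $1$.

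\begin{proposition}\label{prop:oneset}
Every $G\in\mathcal M$ can be identified with $\Gamma$, as a set, so that for some integer $K\ge1$:
\begin{enumerate}
\item[(i)] $d_\Gamma\le K\,d_G$;
\item[(ii)] for all integers $q,r\ge1$,
\[
\limsup_{n\to\infty}\ \PP_{E_n}\big(\{x\mid B_\Gamma(x,q)\not\subset B_G(x,K(q+r))\}\big)\le4\cdot2^{-r}.
\]
\end{enumerate}
\end{proposition}

The proof takes three steps. In a concluding step we deduce the theorem.

\bigskip
\noindent{\bf First step: tilings of $\SOL$.}

Let $\SOL$ be $\R^3$ with the Riemannian metric $e^{-2t}da^2+e^{2t}db^2+dt^2$. Its volume is Lebesgue measure, and the maps
\[
(a,b,t)\mapsto(a_0+e^{t_0}a,\ b_0\pm e^{-t_0}b,\ t_0+t)
\]
form a transitive group of isometries. For $P=(a,b,t)$ and $P'=(a',b',t')$ we have
\begin{gather}
d(P,P')\le e^{-t}|a-a'|+e^t|b-b'|+|t-t'|,\label{eq:upper}\\
d(P,P')\le\rho\ \Longrightarrow\ |t-t'|\le\rho,\quad e^{-t}|a-a'|\le e^\rho,\quad e^t|b-b'|\le e^\rho.\label{eq:lower}
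\end{gather}
For \eqref{eq:upper}, move parallel to the three axes in turn. For \eqref{eq:lower}, note that a unit speed path from $P$ satisfies $|\dot t|\le1$, $|\dot a|\le e^{t+s}$ and $|\dot b|\le e^{-t+s}$ at time $s$.

Call a map $p\colon I\to\SOL$ a \emph{tiling map} if $\SOL$ has a partition into Borel sets $(T_i)_{i\in I}$ of volume $1$ such that $T_i\subset B(p(i),D)$ for some constant $D$. The next lemma is a standard argument on bounded displacement; see \cite{Lac,Why}, and \cite[Theorem 1.11]{SS} for this formulation in Euclidean space.

\begin{lemma}\label{lem:hall}
If $p\colon I\to\SOL$ and $p'\colon I'\to\SOL$ are tiling maps, there is a bijection $\phi\colon I\to I'$ with $\sup_i d(p(i),p'(\phi(i)))<\infty$.
\end{lemma}

\begin{proof}
Hall's theorem \cite[Appendix H]{CC} states that a locally finite bipartite graph has a perfect matching if any $N$ vertices on either side have at least $N$ neighbours in total. Join $i\in I$ to $i'\in I'$ when their tiles meet. The tiles meeting a given tile lie in a ball, which has finite volume, so the graph is locally finite. A union of $N$ tiles has volume $N$, so it meets at least $N$ tiles of the other partition.
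\end{proof}

For $\SOL_A$, choose linear coordinates on $\R^2$ in which $A=\operatorname{diag}(\lambda,\pm\lambda^{-1})$ and a fundamental parallelogram $Q$ of $\Z^2$ has area $1/\log\lambda$. Then
\[
(z,j)\cdot(\xi,t)=(z+A^j\xi,\ t+j\log\lambda)
\]
defines a proper isometric action of $\SOL_A$ on $\SOL=\R^2\times\R$. It has the bounded fundamental domain $Q\times[0,\log\lambda)$, of volume $1$. So the orbit map of the origin is a tiling map. It is also a quasi-isometry, as is the orbit map of any proper cocompact isometric action on a geodesic space (the \v Svarc--Milnor lemma \cite[I.8.19]{BH}).

By Lemma~\ref{lem:hall}, any two groups of this type are related by a bijective quasi-isometry, which is necessarily bi-Lipschitz. This proves Proposition~\ref{prop:oneset} for these groups, with an empty exceptional set in (ii).

\bigskip
\noindent{\bf Second step: expansions in base $-k$.}

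Let $W$ be the set of finitely supported sequences $w\colon\Z\to\{0,\dots,k-1\}$, and put
\[
\sigma(w)=\sum_i w_i(-k)^i,\qquad \tau(w)=\sum_i w_i(-k)^{-i}.
\]
Every integer has a unique finite expansion $\sum_{i\ge0}w_i(-k)^i$ with these digits \cite[\S4.1]{Knu}. Consequently $\sigma$ maps the sequences supported in $[j,\infty)$ bijectively onto $k^j\Z$, and $W$ bijectively onto $\Z[1/k]$.

We thus identify both $\Lamp_k$ and $\BS(1,k)$ with $W\times\Z$, and choose generators that act on $(w,j)$ by right multiplication as follows. In both groups, one may change $j$ by $\pm1$. In $\Lamp_k$, one may change the digit $w_j$ arbitrarily. In $\BS(1,k)$, one may add to $\sigma(w)$ any multiple $nk^j$ with $|n|<k$. Every move of $\Lamp_k$ is a move of $\BS(1,k)$, so
\begin{equation}\label{eq:BSL}
d_{\BS(1,k)}\le d_{\Lamp_k}.
\end{equation}

\begin{lemma}\label{lem:p}
Let $c=1/(k\log k)$. The map $p(w,j)=(c\,\sigma(w),\,\tau(w),\,j\log k)$ is a tiling map, and it is Lipschitz for $d_{\BS(1,k)}$.
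\end{lemma}

\begin{proof}
Given $(w,j)$, split $w$ into its parts $w^+$ and $w^-$ supported on $i\ge j$ and on $i<j$. For fixed $j$, the map $w\mapsto(\sigma(w^+),\tau(w^-))$ is a bijection from $W$ to $k^j\Z\times k^{1-j}\Z$. Hence the boxes
\[
T_{(w,j)}=\big(c\,\sigma(w^+),\,\tau(w^-),\,j\log k\big)+[0,ck^j)\times[0,k^{1-j})\times[0,\log k)
\]
partition $\R^3$. Each has volume $1$. Geometric series give $|\sigma(w^-)|\le k^j$ and $|\tau(w^+)|\le k^{1-j}$. By \eqref{eq:upper}, the box $T_{(w,j)}$ therefore lies within distance $2c+2k+\log k$ of $p(w,j)$.

Changing $j$ by $1$ moves $p(w,j)$ by at most $\log k$. Adding $nk^j$ to $\sigma(w)$ leaves $w^-$ unchanged, by uniqueness of expansions, so it changes $\tau(w)$ by at most $k^{1-j}$. For $|n|<k$ it thus moves $p(w,j)$ by at most $ck+k$.
\end{proof}

(The Lipschitz property of $\sigma(w)\mapsto\tau(w)$ is that of Monna's digit-reversing map from $k$-adic to real numbers.)

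Use Lemma~\ref{lem:hall} to identify $W\times\Z$ with $\Gamma$. Under this identification, $p$ is at bounded distance from the orbit map of $\Gamma$, so
\begin{equation}\label{eq:qi}
p\colon(W\times\Z,d_\Gamma)\to\SOL\quad\text{is a quasi-isometry.}
\end{equation}
Together with Lemma~\ref{lem:p} and \eqref{eq:BSL}, this proves (i) for both $\BS(1,k)$ and $\Lamp_k$.

\bigskip
\noindent{\bf Third step: long carries are rare.}

Say that $w$ \emph{alternates} on an interval if its digits there read $0,k-1,0,\dots$ or $k-1,0,k-1,\dots$.

\begin{lemma}\label{lem:carry}
Let $w,w'\in W$ satisfy $|\sigma(w)-\sigma(w')|\le k^N$. If $w_\ell\ne w'_\ell$ for some $\ell>N+r$, then $w$ alternates on $\{N+1,\dots,N+r\}$.
\end{lemma}

\begin{proof}
Take $\ell$ maximal, and put $e_i=\pm(-1)^i(w_i-w'_i)$, with one sign for all $i$, chosen so that $e_\ell\ge1$. Since $k^\ell=\sum_{i<\ell}(k-1)k^i$,
\[
k^N\ \ge\ \sum_{i\le\ell}e_ik^i\ \ge\ \sum_{i<\ell}(e_i+k-1)k^i .
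\]
The coefficients on the right are non-negative integers. So $e_i=-(k-1)$ for $N<i<\ell$, which forces $w$ to alternate there.
\end{proof}

By \eqref{eq:BSL}, it suffices to prove (ii) for $\Lamp_k$. Let $x=(w,j)$ and $x'=(w',j')$ satisfy $d_\Gamma(x,x')\le q$. By \eqref{eq:qi} and \eqref{eq:lower}, there is an integer $K_0\geq1$, depending only on $k$ and the identification, such that $N=K_0q$ satisfies
\[
|j-j'|\le N,\qquad \Big|\sum_i(w_{j+i}-w'_{j+i})(-k)^{\pm i}\Big|\le k^N\quad\text{for both signs.}
\]
Let $J=\{N+1,\dots,N+r\}$, and call $x=(w,j)$ \emph{exceptional} if $w$ alternates on $j+J$ or on $j-J$. Suppose that $x$ is not exceptional. Applying Lemma~\ref{lem:carry} to the sequences $(w_{j+i})_i$, $(w'_{j+i})_i$ and to their reflections, we find that $w$ and $w'$ agree outside $[j-M,j+M]$, where $M=N+r$. The lamplighter can walk to one end of this interval, cross it while resetting its $2M+1$ lamps, and then walk to $j'$. So
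\[
d_{\Lamp_k}(x,x')\le 7M+1\le 8K_0(q+r).
\]

It remains to count exceptional points. Partition $W\times\Z$ into classes by fixing $j$ and all digits outside $(j+J)\cup(j-J)$. In each class, the proportion of exceptional points is at most $4k^{-r}$. For fixed $q$ and $r$ the classes have bounded diameter in $\Lamp_k$, hence in $\Gamma$ by (i). So all but a vanishing proportion of $E_n$ is covered by classes contained in $E_n$. This proves (ii), and completes the proof of Proposition~\ref{prop:oneset}. \qed

\bigskip
\noindent{\bf Concluding step.}

\begin{proof}[Proof of Theorem \ref{thm:M}]
Identify $G$ and $H$ with $\Gamma$ as in Proposition~\ref{prop:oneset}, with a common constant $K$. By (i), $(E_n)$ is a F\o lner sequence for both groups. The subgraphs $\cG_n$ and $\cH_n$ which it induces in the two Cayley graphs are therefore sofic approximations. Let $\uu_n$ and $\vv_n$ be the identity of $E_n$.

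Let $g\in G\setminus\{e\}$. By (i) for $G$, the point $xg$ lies in $B_\Gamma(x,K|g|)$. For fixed $R$, all but a vanishing proportion of $x\in E_n$ satisfy $B_G(x,|g|)\cup B_H(x,R)\subset E_n$, and for these the inequality $d(x,xg)\le R$ has the same meaning in $\cH_n$ as in $H$. So (ii) for $H$, with $q=K|g|$, gives
\begin{equation}\label{eq:tail}
m\big(\{x\in X\mid d(\uu(x),\uu(xg))>K^2|g|+Kr\}\big)\le4\cdot2^{-r}\qquad(r\ge1).
\end{equation}
The symmetric estimate holds for $\vv$. In particular, all the distances $d(\uu(x),\uu(xg))$ and $d(\vv(y),\vv(yh))$ are finite a.e. As $\uu$ is a measure preserving bijection with inverse $\vv$, condition \eqref{eq:star} holds, and Proposition~\ref{prop:main} provides an OE coupling. By its part (a) and \eqref{eq:tail},
\[
\int_{X_H}e^{\delta|\alpha(g,\omega)|}\,d\mu\ \le\ e^{\delta K^2|g|}\sum_{r\ge1}8\cdot2^{-r}e^{\delta Kr}.
\]
Given $\varepsilon>0$, choose $\delta$ with $\delta K<\log2$ and $\delta K^2\le\varepsilon$. The series converges, so $\alpha$ is $\exp^\diamond$-integrable. The same argument applies to $\beta$.

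Finally, if $H=\SOL_A$, take $\Gamma=H$, identified with itself by the identity. Then (i) for $G$ gives $|\alpha(g,\omega)|\le K|g|$ a.e., so $\alpha$ is $L^\infty$.
\end{proof}

\end{document}
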